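\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\renewcommand\P{\mathbb P}
\newcommand\calo{{\mathcal O}}
\newcommand\cali{{\mathcal I}}
\newcommand\calj{{\mathcal J}}
\newcommand\calk{{\mathcal K}}
\newcommand\calm{{\mathcal M}}
\newcommand\fraka{{\mathfrak a}}
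\newcommand\frakb{{\mathfrak b}}
\newcommand\frakm{{\mathfrak m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title{Determinants and symbolic powers of arbitrary point ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harbourne and Huneke conjectured that every fat points ideal $\cali$ in $\P^n$
satisfies $\cali^{(nr)}\subset\calm^{r(n-1)}\cali^r$, where $\calm$ is the
irrelevant ideal. For arbitrary points the containment is known with $\calm^r$
in place of $\calm^{r(n-1)}$. We show that the exponent grows linearly with the
dimension, as predicted: the containment holds with one tenth of the conjectured
exponent for all large $r$, and up to integral closure for all $r$ (Theorem A).
The proof writes a power of a given form as the determinant of a matrix which has
very small rank at each of the points. We also prove a vanishing theorem which
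gives the exponent $2r(n-1)/n$ for all $r$ (Theorem B).

\medskip\noindent
\textbf{Mathematics Subject Classification} 14C20 $\cdot$ 14F17 $\cdot$ 13A35 $\cdot$ 13B22 $\cdot$ 13F20
\end{abstract}

\section{Introduction}

A hypersurface which is very singular along a finite set of points forces the
existence of hypersurfaces of small degree through that set. Statements of this
kind originate in transcendence theory. In commutative algebra they take the more
precise form of containments between symbolic and ordinary powers of ideals.

Let $S=\C[x_0,\dots,x_n]$ with $n\geq2$, and let $\calm=(x_0,\dots,x_n)$.
We write $\frakm_P\subset S$ for the ideal of a point $P\in\P^n$. Distinct points
$P_1,\dots,P_s$ and positive integers $m_1,\dots,m_s$ determine a
\emph{fat points ideal} and its \emph{symbolic powers}
\begin{equation}\label{eq:fat}
\cali=\bigcap_{i=1}^s\frakm_{P_i}^{m_i},\qquad
\cali^{(m)}=\bigcap_{i=1}^s\frakm_{P_i}^{mm_i}.
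\end{equation}
By theorems of Ein, Lazarsfeld and Smith \cite{ELS01} and of Hochster and Huneke
\cite{HoHu02} one has $\cali^{(nr)}\subset\cali^r$ for all $r$. Harbourne and Huneke
\cite[Conjecture 2.1]{HaHu} predicted how deep inside $\cali^r$ this symbolic power lies.

\begin{conj}
Every fat points ideal $\cali$ in $\P^n$ satisfies
$$\cali^{(nr)}\subset\calm^{r(n-1)}\cali^r\quad\mbox{for all }r\geq1.$$
\end{conj}

The exponent $r(n-1)$ cannot be increased, not even up to integral closure.
One sees this by comparing initial degrees for $\cali=\frakm_P$.

Most of the evidence concerns \emph{general} points. For general simple points the
Conjecture is due to Harbourne and Huneke \cite{HaHu} in $\P^2$, to Dumnicki
\cite{Dum12} in $\P^3$ and to Malara \cite{Mal26} in all dimensions.
Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST13} proved it for almost homogeneous
and for uniformly fat ideals supported on at least nine general points of the plane.

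For \emph{arbitrary} points there are two recent results. H\`a and Sivakumar
\cite{HaSi26} proved Chudnovsky's inequality, which is what the Conjecture says about
initial degrees; see \cite{PoSz26} for positive characteristic. This provides one form
of small degree in $\cali$, but not the many forms needed for a containment.
Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM26} proved for radical ideals that
\begin{equation}\label{eq:bhm}
\cali^{(nr)}\subset\calm^{r}\cali^r .
\end{equation}
This is the conjectured statement for $n=2$. However, the exponent of $\calm$ in
\eqref{eq:bhm} does not grow with $n$. Our main result gives the predicted order of
growth, with no assumption on the points or on their multiplicities.
A bar denotes the integral closure of an ideal.

\begin{thmA}
Let $\cali$ be a fat points ideal in $\P^n$, generated in degrees at most $\omega$. Then
\begin{itemize}
\item[a)] $\cali^{(nr)}\subset\overline{\calm^{\lfloor r(n-1)/10\rfloor}\,\cali^r}$
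for all $r\geq1$;
\item[b)] $\cali^{(nr)}\subset\calm^{\lceil r(n-1)/10\rceil}\,\cali^r$
for all $r\geq275\,n(n+\omega)$.
\end{itemize}
\end{thmA}

For $n\geq21$ the same holds over every algebraically closed field of positive
characteristic, and this is where the proof takes place. A power of a form
$f\in\cali^{(nr)}$ is the determinant of the multiplication by $f^{1/q}$ on the free
$S$--module $S^{1/q}$. The matrix of a fractional power of $f$ with exponent slightly
below $1/r$ has very small rank at each $P_i$. In a suitable basis almost all of its
columns therefore have entries in $\cali$, and it remains to expand a determinant.

In low dimensions we use a different method. It has no restriction on $r$ and
improves \eqref{eq:bhm} for all $n\geq3$.

\begin{thmB}
Let $\cali$ be a fat points ideal in $\P^n$. Then
$$\cali^{(nr)}\subset\calm^{\lceil 2r(n-1)/n\rceil}\,\cali^r\quad\mbox{for all }r\geq1.$$
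\end{thmB}

We stress that we do not prove the Conjecture itself for $n\geq3$. Theorem A falls
short of it by the factor $10$ and, for small $r$ and $n\geq21$, by the integral closure.

\section{A determinantal procedure}

We measure containments by orders of vanishing along arcs. In the following
definition $\K$ is any algebraically closed field and $S=\K[x_0,\dots,x_n]$.

\begin{definition}
An \emph{arc} is a $\K$--algebra homomorphism $\alpha:S\to\K[[\tau]]$. Its
\emph{order function} is $w(h)=\ord_\tau\alpha(h)\in\Z_{\geq0}\cup\{\infty\}$.
For an ideal $\fraka$ we put $w(\fraka)=\min\{w(h):h\in\fraka\}$.
\end{definition}

Clearly $w(\fraka\frakb)=w(\fraka)+w(\frakb)$, and $w(h)\geq\deg(h)\,w(\calm)$ for
every form $h$.

For the rest of this section $\K$ has characteristic $p>0$ and $q$ is a power of $p$. The ring
$$R=S^{1/q}=\K[x_0^{1/q},\dots,x_n^{1/q}]$$
is graded by $\frac1q\Z$ and does not depend on the choice of linear coordinates.
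It is a free $S$--module of rank $\rho=q^{n+1}$. The monomials with all exponents
smaller than $1$ form a basis. Hence the degrees $\delta_1,\dots,\delta_\rho$ of any
homogeneous basis $u_1,\dots,u_\rho$ lie in the interval $[0,n+1)$.

For a homogeneous element $\psi\in R$ let $[\psi]$ be the matrix of the multiplication
by $\psi$ in such a basis, so that $\psi u_j=\sum_i[\psi]_{ij}u_i$. Each entry is zero
or a form in $S$ with
\begin{equation}\label{eq:entries}
\deg[\psi]_{ij}=\deg\psi+\delta_j-\delta_i .
\end{equation}
For a form $f\in S$ the $q$--th power of $[f^{1/q}]$ is the scalar matrix $f$.
Since $q$--th roots are unique, we get
\begin{equation}\label{eq:det}
\det[f^{a/q}]=f^{a\rho/q}\quad\mbox{for all integers }a\geq0.
\end{equation}
The decomposition of $R$ over $S$ is also the basic tool in \cite{HoHu02} and \cite{HaSi26}.
The following example, not needed in the sequel, shows what we want from the matrices
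$[f^{a/q}]$.

\begin{example}
Let $f$ be a product of $D$ general linear forms and let $P$ be a point where $n$ of them
vanish. Consider the diagonal matrix whose entries are all products of $D-g$ of the factors.
Its determinant is a power of $f$. Its rank at $P$, divided by its size, equals
$$\binom gn\Big/\binom Dn\leq\left(\frac gD\right)^n .$$
For large $D$, at most about $D^n/n!$ points can impose independent conditions on forms of
degree $D-g$. The sum of the relative ranks over such a set of points is at most about
$g^n/n!$. This is tiny if $g$ is a small multiple of $n$ and $n$ is large.
The matrices $[f^{a/q}]$ imitate this behavior for an arbitrary form $f$.
\end{example}

The first lemma is the usual pigeonhole argument, compare \cite{HoHu02}.

\begin{lemma}\label{lem:pigeon}
If a form $F\in S$ has multiplicity at least $(m+n-1)q$ at $P$, then all entries of
$[F^{1/q}]$ lie in $\frakm_P^m$.
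\end{lemma}
\begin{proof}
Take coordinates $y_0,\dots,y_n$ with $\frakm_P=(y_1,\dots,y_n)$. Every monomial
$y_0^{e_0}\cdots y_n^{e_n}$ of $F^{1/q}$ has $e_1+\dots+e_n\geq m+n-1$, and so
$\lfloor e_1\rfloor+\dots+\lfloor e_n\rfloor>m-1$. Hence $F^{1/q}\in\frakm_P^mR$.
\end{proof}

When the multiplicity is a little smaller than $nq$, the matrix need not vanish at $P$,
but its rank there is small. Ranks of this kind define the $F$--signature of pairs
\cite{BST12}. We estimate them by cutting the degree in half, as in the lemma of Croot,
Lev and Pach \cite{CLP17}.

\begin{lemma}\label{lem:rank}
Let $\sigma\geq0$ be a real number and let $P$ be a point with $x_0(P)\neq0$.
Let $F\in S$ be a form of multiplicity at least $nq-\sigma$ at $P$. Then the image of the
multiplication by $F^{1/q}$ on the free $\K[x_0]$--module $R/\frakm_PR$ has rank at most
$$2q\binom{\lfloor\sigma/2\rfloor+n}{n}.$$
\end{lemma}
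\begin{proof}
Write $\frakm_P=(y_1,\dots,y_n)$ with linear forms $y_i$ and put $z_i=y_i^{1/q}$. Then
$$R/\frakm_PR=\K[x_0^{1/q}][z_1,\dots,z_n]/(z_1^q,\dots,z_n^q).$$
The image is spanned over $\K[x_0^{1/q}]$ by the elements $F^{1/q}z^e$. There are at most
$\binom{\lfloor\sigma/2\rfloor+n}{n}$ of them with $|e|\leq\sigma/2$. The remaining ones
are combinations of monomials $z^{e'}$ with all $e'_i\leq q-1$ and $|e'|>nq-\sigma/2$.
For such $e'$ the vector $(q-1-e'_i)_i$ has non-negative entries with sum smaller than
$\sigma/2$. So the number of these monomials is bounded by the same binomial coefficient.
Finally, $\K[x_0^{1/q}]$ has rank $q$ over $\K[x_0]$.
\end{proof}

Now we treat several points at once.

\begin{lemma}[Change of basis]\label{lem:basis}
Let $Y\subset\P^n$ be a finite set and let $F\in S$ be a form of multiplicity at least
$nq-\sigma$ at every point of $Y$. Then $R$ has a homogeneous basis in which all but at most
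$$B=2q\binom{\lfloor\sigma/2\rfloor+n}{n}\cdot\#Y$$
columns of $[F^{1/q}]$ vanish on $Y$.
\end{lemma}
\begin{proof}
We may assume that $x_0$ vanishes at no point of $Y$. Let $\frakb$ be the kernel of the map
$$R\longrightarrow\bigoplus_{P\in Y}R/\frakm_PR,\qquad u\longmapsto (F^{1/q}u)_{P\in Y}.$$
It is a homogeneous ideal of $R$. The quotient $R/\frakb$ embeds in a free $\K[x_0]$--module
of finite rank. Hence it is free over $\K[x_0]$, of rank at most $B$ by Lemma \ref{lem:rank}.
In particular $\dim_\K R/(\frakb+\calm R)\leq B$.

Choose homogeneous elements of $\frakb$ which give a basis of the image of $\frakb$ in
$R/\calm R$. Complete them by at most $B$ homogeneous elements to a basis of $R/\calm R$.
By the graded Nakayama Lemma these $\rho$ elements form a basis of $R$ over $S$.
If $u_j\in\frakb$, then $F^{1/q}u_j\in\frakm_PR$ for all $P\in Y$, which means that the
$j$--th column vanishes on $Y$.
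\end{proof}

The number of points is controlled by the following observation. A similar passage to a
subset appears in the proof of \cite[Proposition 3.1]{HaHu}. The lemma holds in any
characteristic and we use it again in Section \ref{sec:cont}.

\begin{lemma}\label{lem:subset}
Let $\cali$ be as in \eqref{eq:fat} and let $t\geq0$ be an integer.
\begin{itemize}
\item[a)] The set $Z=\{P_i:m_i=1\}$ has a subset $Y$ which imposes independent conditions
on forms of degree $t$, and such that every form of degree at most $t$ vanishing on $Y$
vanishes on $Z$. In particular $\#Y\leq\binom{t+n}n$.
\item[b)] If $c\geq\frac34$ and $m_i\geq2$, then $cnm_i\geq m_i+n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
For a) choose $Y$ so that the evaluations at its points form a basis of the span of the
evaluations at the points of $Z$ in the dual of $S_t$. This settles degree $t$. A form of
smaller degree can be multiplied by a power of a linear form which vanishes nowhere on $Z$.
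The inequality in b) holds for $m_i=2$ because $n\geq2$, and its left hand side grows faster
in $m_i$ than its right hand side.
\end{proof}

The next statement is the core of the paper.

\begin{theorem}\label{thm:det}
Let $\cali$ be a fat points ideal in $\P^n_\K$, where $\K$ has positive characteristic.
Let $f\in\cali^{(nr)}$ be a non-zero form of degree $rD$ and let $0<g\leq n/4$. Put
$$t=\lfloor D-g+n+1\rfloor\quad\mbox{and}\quad
\varepsilon=\frac2{n!}\binom{t+n}{n}\left(\frac{ng}{2D}\right)^n.$$
Then for every arc with $w(f)<\infty$ we have
$$\frac{w(f)}r\geq w(\cali)+\bigl(g-\varepsilon(g+n+1)\bigr)\,w(\calm).$$
\end{theorem}
\begin{proof}
Since $f\in\cali\subset\calm$, the numbers $w(\cali)$ and $w(\calm)$ are finite.
The form $f$ has a point of multiplicity at least $nr$, so $D\geq n$ and
$c:=1-g/D\geq\frac34$. For a large power $q$ of $p$ we set
$$a=\lceil q/r\rceil,\quad b=\lceil cq/r\rceil,\qquad
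\varphi=f^{a/q},\quad\psi=f^{b/q},\quad\nu=f^{(a-b)/q}.$$
Thus $[\varphi]=[\nu][\psi]$ in any basis. As $q\to\infty$, we have
$\deg\psi\to D-g$ and $\deg\nu\to g$.

\medskip\noindent
\textit{Claim 1. All entries of $[\varphi]$ lie in $\cali$.}

Indeed, $f^a$ has multiplicity at least $qnm_i\geq q(m_i+n-1)$ at $P_i$, so
Lemma \ref{lem:pigeon} applies.

\medskip\noindent
\textit{Claim 2. In a suitable homogeneous basis, all but $\beta$ columns of $[\psi]$ have
their entries in $\cali$, where $\limsup_{q\to\infty}\beta/\rho\leq\varepsilon$.}

The form $f^b$ has multiplicity at least $cqnm_i$ at $P_i$. If $m_i\geq2$, then all entries
of $[\psi]$ lie in $\frakm_{P_i}^{m_i}$ by Lemmas \ref{lem:subset} b) and \ref{lem:pigeon}.
For the simple points, take $Y$ as in Lemma \ref{lem:subset} a) and apply
Lemma \ref{lem:basis} with $F=f^b$ and $\sigma=(1-c)nq=nqg/D$. We obtain a basis in which
all but
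$$\beta\leq2q\binom{\lfloor nqg/(2D)\rfloor+n}{n}\binom{t+n}{n}$$
columns vanish on $Y$. The right hand side divided by $\rho=q^{n+1}$ tends to $\varepsilon$.
By \eqref{eq:entries}, the degrees of the non-zero entries of $[\psi]$ are integers smaller
than $\deg\psi+n+1$. For large $q$ they are therefore at most $t$. Hence a column vanishing
on $Y$ vanishes at all simple points. This proves Claim 2.

\medskip
We work in this basis. Let $G\subset\{1,\dots,\rho\}$ index the $\rho-\beta$ columns given by
Claim 2. We write $|\cdot|_{U,V}$ for the minor with rows $U$ and columns $V$, and a prime for
the complement of an index set. The Laplace expansion along the columns $G$, followed by the
Cauchy--Binet formula for $|\varphi|_{U,G}$, gives
\begin{equation}\label{eq:laplace}
\det[\varphi]=\sum_{\#U=\#V=\rho-\beta}\pm\,|\nu|_{U,V}\cdot|\psi|_{V,G}\cdot|\varphi|_{U',G'} .
\end{equation}
By the two claims, $|\psi|_{V,G}\in\cali^{\rho-\beta}$ and $|\varphi|_{U',G'}\in\cali^\beta$.
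By \eqref{eq:entries}, the minor $|\nu|_{U,V}$ is zero or a form of degree
\begin{align*}
(\rho-\beta)\deg\nu+\sum_{j\in V}\delta_j-\sum_{i\in U}\delta_i
&=(\rho-\beta)\deg\nu+\sum_{i\in U'}\delta_i-\sum_{j\in V'}\delta_j\\
&\geq(\rho-\beta)\deg\nu-\beta(n+1).
\end{align*}
We apply $w$ to \eqref{eq:laplace}, use \eqref{eq:det} and divide by $\rho$. The result is
$$\frac aq\,w(f)\geq w(\cali)+\Bigl(\deg\nu-\frac\beta\rho(\deg\nu+n+1)\Bigr)w(\calm).$$
The assertion follows by letting $q\to\infty$.
\end{proof}

\begin{corollary}\label{cor:det}
In the situation of Theorem \ref{thm:det}, if $n\geq21$, then
\begin{equation}\label{eq:main}
\frac{w(f)}r\geq w(\cali)+\Bigl(\frac{n-1}{10}+\frac1{25}\Bigr)w(\calm).
\end{equation}
\end{corollary}
\begin{proof}
Take $g=n/10$. The inequality between the geometric and the arithmetic mean and the
bound $D\geq n$ give
$$\frac{n!}{D^n}\binom{t+n}{n}\leq\Bigl(\frac{t+(n+1)/2}{D}\Bigr)^n
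\leq\Bigl(\frac{12}5+\frac3{2n}\Bigr)^n\leq\Bigl(\frac{12}5\Bigr)^n\mathrm e^{5/8}.$$
Using $(n!)^2\geq2\pi n(n/\mathrm e)^{2n}$ we obtain
$$\varepsilon\leq\frac{2\,\mathrm e^{5/8}}{(n!)^2}\Bigl(\frac{n^2}{20}\cdot\frac{12}5\Bigr)^n
\leq\frac{\mathrm e^{5/8}}{\pi n}\Bigl(\frac{3\mathrm e^2}{25}\Bigr)^n
\leq\frac3{5n}\Bigl(\frac89\Bigr)^n.$$
Since $(8/9)^{21}<0.085$, for $n\geq21$ we have
$$\varepsilon(g+n+1)\leq\frac35\Bigl(\frac{11}{10}+\frac1{21}\Bigr)\cdot0.085<\frac3{50}.$$
It remains to note that $\frac n{10}-\frac3{50}=\frac{n-1}{10}+\frac1{25}$.
\end{proof}

\section{A vanishing theorem}

From now on the ground field is $\C$. Let $\Delta$ be an effective $\Q$--divisor on $\P^n$
and let $\calj(\Delta)$ be its multiplier ideal sheaf. We use the following facts from
\cite[Chapter 9]{Laz04}.
\begin{itemize}
\item[(J1)] If $\Delta'\geq\Delta$, then $\calj(\Delta')\subset\calj(\Delta)$.
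If $\mult_P\Delta\geq m+n-1$, then the local sections of $\calj(\Delta)$ vanish to order at
least $m$ at $P$.
\item[(J2)] (Nadel vanishing) $H^i(\P^n,\calj(\Delta)(k))=0$ for $i>0$ and
$k>\deg\Delta-n-1$.
\item[(J3)] (Koll\'ar--Bertini) If $G$ is a general member of a linear system and
$0\leq\mu<1$, then $\calj(\Delta+\mu G)=\calj(\Delta)$ outside the base locus of the system.
\end{itemize}
Recall that a coherent sheaf $\calk$ is \emph{$k$--regular} if $H^i(\P^n,\calk(k-i))=0$ for
all $i>0$. By Mumford's theorem, $\calk(k)$ is then globally generated and
$H^0(\calk(j+1))=S_1\cdot H^0(\calk(j))$ for all $j\geq k$.

The next lemma is the mechanism behind \eqref{eq:bhm}, see \cite{BHM26} and the earlier work
of Esnault and Viehweg \cite{EV83}.

\begin{lemma}\label{lem:reg}
If $\lfloor\Delta\rfloor=0$, then $\calj(\Delta)$ is $k$--regular for every integer $k\geq0$
with $k>\deg\Delta-2$.
\end{lemma}
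\begin{proof}
For $1\leq i\leq n-1$ the required vanishing is (J2). Since $\lfloor\Delta\rfloor=0$, the
support of $\calo_{\P^n}/\calj(\Delta)$ has dimension at most $n-2$. Hence
$H^n(\calj(\Delta)(k-n))=H^n(\calo_{\P^n}(k-n))=0$.
\end{proof}

To lower the regularity further we replace $\Delta$ by $c\Delta$ with $c<1$. The new
multiplier ideal may no longer vanish at the points. The following theorem shows that the
points can be imposed again at no cost in regularity.

\begin{theorem}\label{thm:van}
Let $\Delta$ be an effective $\Q$--divisor of degree $D$ on $\P^n$ with
$\lfloor\Delta\rfloor=0$. Let $t\geq1$ and let $Y$ be a finite set, with ideal sheaf
$\cali_Y$, which imposes independent conditions on forms of degree $t-1$. Assume that
$\mult_P\Delta\geq n$ for all $P\in Y$. If a rational number $0<c<1$ satisfies
\begin{equation}\label{eq:c}
cD<t+1\quad\mbox{and}\quad n(1-c)t\leq n-2,
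\end{equation}
then the sheaf $\calk=\calj(c\Delta)\cap\cali_Y$ is $(t-1)$--regular.
\end{theorem}
\begin{proof}
The quotient $\calj(c\Delta)/\calk$ has finite support. So for $i\geq2$ we have
$$H^i(\calk(t-1-i))=H^i(\calj(c\Delta)(t-1-i))=0$$
by Lemma \ref{lem:reg}. It remains to show that $H^1(\calk(t-2))=0$.

By the assumption on $Y$, the sheaf $\cali_Y$ is $t$--regular. Hence the hypersurfaces of
degree $t$ through $Y$ have no other common point. Let $G_1,\dots,G_n$ be general among them
and put
$$\Delta'=c\Delta+(1-c)(G_1+\dots+G_n).$$
Then $\mult_P\Delta'\geq n$ for $P\in Y$, so $\calj(\Delta')\subset\calk$ by (J1). By (J3),
the quotient $\calk/\calj(\Delta')$ is supported on $Y$. Therefore $H^1(\calk(t-2))$ is a
quotient of $H^1(\calj(\Delta')(t-2))$. By \eqref{eq:c} we have $\deg\Delta'<t+n-1$, and the
last group vanishes by (J2).
\end{proof}

\section{The containment results}\label{sec:cont}

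We start with Theorem B, because it contains Theorem A for $n\leq20$.

\subsection{Proof of Theorem B}

Put $\gamma=2-2/n$, so that $1\leq\gamma\leq n-1$. Let $f\in\cali^{(nr)}$ be a non-zero form.
We have to show that $f\in\calm^{\lceil r\gamma\rceil}\cali^r$. As in \cite{BHM26}, we first
remove $r$--th powers from $f$ and then use subadditivity.

\medskip\noindent
\textbf{Step 1.} Write $f=G^rF$, where every irreducible factor of $F$ has multiplicity smaller
than $r$. Let $\mu_i=\mult_{P_i}G$.

Suppose that $G\in\cali$, and let $j=\lfloor\deg F/r\rfloor$. Then $F\in\calm^{rj}$.
If $j\geq n-1$, we are done. Otherwise the integers $\mu_i$ satisfy
$\mu_i\geq nm_i-\deg F/r$, and so
$$\mu_i\geq nm_i-j\geq m_i+(n-1-j).$$
Euler's formula, applied $n-1-j$ times, gives $G\in\calm^{n-1-j}\cali$. Thus
$f\in\calm^{r(n-1)}\cali^r$.

Suppose now that $G\notin\cali$. Then $\cali'=\bigcap_{\mu_i<m_i}\frakm_{P_i}^{m_i-\mu_i}$ is a
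fat points ideal with $G\cali'\subset\cali$ and $F\in(\cali')^{(nr)}$. So it suffices to prove
the assertion for $F$ and $\cali'$.

\medskip\noindent
\textbf{Step 2.} We may now assume that $\Delta=\frac1r\ddiv(f)$ has $\lfloor\Delta\rfloor=0$.
Its degree $D=\deg f/r$ is at least $n$. Let
$$J=\bigoplus_kH^0(\P^n,\calj(\Delta)(k))\subset S.$$
By (J1) we have $J\subset\cali$. The multiplier ideal of $\frac1r\ddiv(f)$ on $\C^{n+1}$ is
homogeneous. It is contained in $J$, because multiplier ideals commute with the pull-back under
the smooth map $\C^{n+1}\setminus\{0\}\to\P^n$. The subadditivity theorem
$\calj(\Delta_1+\Delta_2)\subset\calj(\Delta_1)\calj(\Delta_2)$ \cite[Theorem 9.5.20]{Laz04},
applied on $\C^{n+1}$, gives $f\in J^r$.

Let $\fraka$ be the ideal generated by the forms in $\cali$ of degree at most $D-\gamma$.
It is enough to show that
\begin{equation}\label{eq:Ja}
J\subset\fraka .
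\end{equation}
Indeed, $f$ is then a sum of products $h\,g_1\cdots g_r$ of forms, with $g_i\in\cali$ and
$\deg h\geq rD-r(D-\gamma)=r\gamma$.

\medskip\noindent
\textbf{Step 3.} Put $t=\lfloor D\rfloor-1\geq1$. By Lemma \ref{lem:reg}, the ideal $J$ is
generated in degrees at most $t$. If $t\leq D-\gamma$, then \eqref{eq:Ja} follows. So we assume that
$$0\leq D-t-1<\gamma-1=\frac{n-2}n.$$
Since $t-1\leq D-\gamma$, it suffices to prove that $J_t\subset S_1\cdot\cali_{t-1}$.

The number $c_0=(t+1)/D\leq1$ satisfies
$$n(1-c_0)t<n-2\quad\mbox{and}\quad1-c_0<\frac{n-2}{n^2}<\frac14.$$
Hence a rational number $c$ slightly smaller than $c_0$ satisfies \eqref{eq:c} and
$c\geq\frac34$. Let $Y$ be given by Lemma \ref{lem:subset} a) for the degree $t-1$, and let
$\calk=\calj(c\Delta)\cap\cali_Y$. By (J1) we have $\calj(\Delta)\subset\calk$, so
Theorem \ref{thm:van} yields
$$J_t\subset H^0(\calk(t))=S_1\cdot H^0(\calk(t-1)).$$
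A form in $H^0(\calk(t-1))$ vanishes on $Y$, hence at all $P_i$ with $m_i=1$. At the remaining
points it has multiplicity at least $m_i$, by Lemma \ref{lem:subset} b) and (J1). So it lies in
$\cali_{t-1}$. This proves \eqref{eq:Ja} and Theorem B. \qed

\subsection{Proof of Theorem A a)}

For $n\leq20$ we have $2/n\geq1/10$, so both parts of Theorem A follow from Theorem B.
From now on we assume that $n\geq21$.

We use the arc criterion for integral dependence: an element $f$ belongs to $\overline\fraka$
if $w(f)\geq w(\fraka)$ for all arcs. (If $f\notin\overline\fraka$, then $f$ has smaller order
than $\fraka$ along some prime divisor on the normalized blow-up of $\fraka$, and one takes a
curve germ transversal to this divisor at a general point.) Arcs with $w(f)=\infty$ impose no
condition. Hence part a) is a consequence of the following statement.

\begin{proposition}\label{prop:char0}
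Let $n\geq21$ and let $\cali$ be a fat points ideal in $\P^n_\C$. Then \eqref{eq:main} holds
for every form $f\in\cali^{(nr)}$ and every arc with $w(f)<\infty$.
\end{proposition}
\begin{proof}
Suppose that an arc $\alpha$ violates \eqref{eq:main}. The numbers $w(\calm)$ and $w(\cali)$ are
at most $w(f)$. So none of these three numbers changes if we truncate the series $\alpha(x_j)$
modulo $\tau^{w(f)+1}$, and we may assume that they are polynomials. We may also assume that
$P_i=(1:a_{i1}:\ldots:a_{in})$ for all $i$.

Let $A\subset\C$ be a finitely generated $\Z$--algebra which contains the $a_{ij}$ and the
coefficients of $f$ and of the $\alpha(x_j)$. We require that the lowest non-zero coefficient of
$\alpha(f)$ and all non-zero differences $a_{ij}-a_{i'j}$ are units in $A$. Let
$\mathfrak p_i\subset A[x_0,\dots,x_n]$ be generated by the forms $x_j-a_{ij}x_0$. Define
$\cali_A$ and $N$ by the exact sequence
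$$0\to\cali_A\to A[x_0,\dots,x_n]\to\bigoplus_{i=1}^sA[x_0,\dots,x_n]/\mathfrak p_i^{m_i}\to N\to0 .$$
The two middle terms are free $A$--modules. By generic freeness we may assume, after inverting
one more element, that $N$ is free over $A$ as well. Then the sequence stays exact under every
base change.

Let $\K$ be the algebraic closure of the residue field of a maximal ideal of $A$. It has positive
characteristic. The points $P_i$ reduce to distinct points of $\P^n_\K$. By exactness, the
corresponding fat points ideal $\cali_\K$ is generated by the reduction of $\cali_A\subset\cali$.
The reduction $f_\K$ of $f$ lies in $\cali_\K^{(nr)}$. The order function $w_\K$ of the reduced
arc satisfies
$$w_\K(f_\K)=w(f),\qquad w_\K(\cali_\K)\geq w(\cali),\qquad w_\K(\calm_\K)\geq w(\calm).$$
So \eqref{eq:main} fails over $\K$, which contradicts Corollary \ref{cor:det}.
\end{proof}

\subsection{Proof of Theorem A b)}

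We remove the integral closure by the Brian\c con--Skoda theorem \cite{LiSa81}, which says that
every ideal $\fraka\subset S$ satisfies
\begin{equation}\label{eq:bs}
\overline{\fraka^{k+n}}\subset\fraka^k\quad\mbox{for all }k\geq1.
\end{equation}
This way of passing from a strict valuative inequality to a containment for large $r$ is
standard, see e.g. \cite{BHM26}. The extra factors needed in \eqref{eq:bs} come from the
following lemma.

\begin{lemma}\label{lem:local}
Let $\cali$ be a fat points ideal generated in degrees at most $\omega$, and let
$f\in\cali^{(nr)}$ be a form. Then for every arc with $w(f)<\infty$ we have
$$\frac{w(f)}r\geq n\bigl(w(\cali)-\omega\,w(\calm)\bigr).$$
\end{lemma}
\begin{proof}
Choose $j$ with $w(x_j)=w(\calm)$. Then $w$ extends to a non-negative order function on the
coordinate ring of the chart $x_j\neq0$ of $\P^n$. In this ring the ideals of the points are
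pairwise comaximal, so symbolic and ordinary powers agree. Hence $f/x_j^{\deg f}$ lies in the
$nr$--th power of the ideal generated by the elements $h/x_j^{\deg h}$, where $h\in\cali$ runs
over forms of degree at most $\omega$. Each of these elements has order at least
$w(\cali)-\omega\,w(\calm)$, and $w(f)\geq w(f/x_j^{\deg f})$.
\end{proof}

Let $r\geq275\,n(n+\omega)$ and let $f\in\cali^{(nr)}$ be a form. Put
$$\gamma=\frac{n-1}{10},\qquad\fraka=\calm^{n-1}\cali^{10},\qquad k=\lceil r/10\rceil .$$
Consider an arc with $w(f)<\infty$. We multiply \eqref{eq:main} by $r-11$, multiply the
inequality of Lemma \ref{lem:local} by $11$, and add. This gives
$$w(f)\geq(r-11+11n)\bigl(w(\cali)+\gamma\,w(\calm)\bigr)
+\Bigl(\frac{r-11}{25}-11n(\gamma+\omega)\Bigr)w(\calm).$$
The second summand is non-negative by the assumption on $r$. Since $n\geq21$, we also have
$r-11+11n\geq r+9+10n\geq10(k+n)$. Therefore $w(f)\geq(k+n)\,w(\fraka)$. By the arc criterion
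and \eqref{eq:bs},
$$f\in\overline{\fraka^{k+n}}\subset\fraka^k\subset\calm^{\lceil r(n-1)/10\rceil}\cali^r .$$
This completes the proof of Theorem A. \qed

\begin{remark}
The arc criterion, the inclusion \eqref{eq:bs} and Lemma \ref{lem:local} hold over every
algebraically closed field. So in positive characteristic Corollary \ref{cor:det} gives
Theorem A for $n\geq21$ by the same argument.
\end{remark}

We close with a geometric consequence. It is a Chudnovsky type bound in which the hypersurface
has to avoid a prescribed point.

\begin{corollary}
Let $Z\subset\P^n$ be a non-empty finite set and let $Q\in\P^n$. Suppose that a hypersurface of
degree $d$ has multiplicity at least $m\geq1$ at all points of $Z$ and does not contain $Q$.
Then $Z$ lies on a hypersurface not containing $Q$ of degree at most
$$\frac{nd}m-\max\Bigl\{\frac{n-1}{10},\;2-\frac2n\Bigr\}.$$
\end{corollary}
\begin{proof}
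Let $f$ be the equation of the given hypersurface, let $\cali$ be the ideal of $Z$, and let
$\gamma$ denote the maximum. For large $k$ and $r=mk$, Theorems A and B give
$f^{nk}\in\calm^{\lceil r\gamma\rceil}\cali^r$. So some product of forms $h\,g_1\cdots g_r$ of
degree $nkd$, with $\deg h\geq r\gamma$ and all $g_i\in\cali$, is non-zero at $Q$. One of the
$g_i$ has degree at most $nd/m-\gamma$.
\end{proof}

\begin{thebibliography}{HoHu02}\small

\bibitem[BHM26]{BHM26} S. Bisui, T. H. H\`a, D. Mahato,
\emph{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012.

\bibitem[BST12]{BST12} M. Blickle, K. Schwede, K. Tucker,
\emph{$F$-signature of pairs and the asymptotic behavior of Frobenius splittings},
Adv. Math. 231 (2012), 3232--3258.

\bibitem[CLP17]{CLP17} E. Croot, V. Lev, P. Pach,
\emph{Progression-free sets in $\Z_4^n$ are exponentially small},
Ann. of Math. 185 (2017), 331--337.

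\bibitem[Dum12]{Dum12} M. Dumnicki,
\emph{Symbolic powers of ideals of generic points in $\P^3$},
J. Pure Appl. Algebra 216 (2012), 1410--1417.

\bibitem[DST13]{DST13} M. Dumnicki, T. Szemberg, H. Tutaj-Gasi\'nska,
\emph{A vanishing theorem and symbolic powers of planar point ideals},
LMS J. Comput. Math. 16 (2013), 373--387.

\bibitem[ELS01]{ELS01} L. Ein, R. Lazarsfeld, K. E. Smith,
\emph{Uniform bounds and symbolic powers on smooth varieties},
Invent. Math. 144 (2001), 241--252.

\bibitem[EV83]{EV83} H. Esnault, E. Viehweg,
\emph{Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points},
Math. Ann. 263 (1983), 75--86.

\bibitem[HaSi26]{HaSi26} T. H. H\`a, A. Sivakumar,
\emph{Polynomial interpolation and the Waldschmidt constant of points in projective space},
arXiv:2608.16040.

\bibitem[HaHu]{HaHu} B. Harbourne, C. Huneke,
\emph{Are symbolic powers highly evolved?},
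J. Ramanujan Math. Soc. 28A (2013), 247--266.

\bibitem[HoHu02]{HoHu02} M. Hochster, C. Huneke,
\emph{Comparison of symbolic and ordinary powers of ideals},
Invent. Math. 147 (2002), 349--369.

\bibitem[Laz04]{Laz04} R. Lazarsfeld,
\emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[LiSa81]{LiSa81} J. Lipman, A. Sathaye,
\emph{Jacobian ideals and a theorem of Brian\c con--Skoda},
Michigan Math. J. 28 (1981), 199--222.

\bibitem[Mal26]{Mal26} G. Malara,
\emph{From Demailly's inequality to Harbourne--Huneke containments for general points},
arXiv:2610.08335.

\bibitem[PoSz26]{PoSz26} P. Pokora, T. Szemberg,
\emph{Demailly's inequality for finite sets of points in positive characteristic},
arXiv:2609.16337.

\end{thebibliography}

\end{document}
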